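# Optimal Hamiltonian operator approximation: sharp limits on evolution time, number of propagators and measurement cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hamiltonian can be approximated by a linear combination of its own propagators, which turns energy measurement into a measurement of overlaps. The cost is set by the longest evolution time, the number of propagators, and the sum of the absolute values of the coefficients. Here we determine the optimal trade-off between these resources. For every fixed coefficient sum above the spectral norm, we find the least time and the least number of propagators needed for error $\varepsilon$, up to additive terms of order $\ln\ln(1/\varepsilon)$. The leading constants are complete elliptic integrals. One explicit formula, with nodes at the zeros of a spheroidal wave function, attains both limits, and the lower bounds allow arbitrary nodes and coefficients. We also find the exact leading-order number of Hadamard tests needed to measure the energy with limited evolution time, allowing adaptive protocols and arbitrary post-processing. The construction extends to powers of the Hamiltonian and to quantum filter diagonalization.

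## I. Introduction

Many quantum devices can evolve a state under a Hamiltonian $\hat H$ more easily than they can measure its separate terms. Bespalova and Kyriienko [1] addressed this with the Hamiltonian operator approximation (HOA). They applied finite differences to $e^{-i\hat Ht}$ and used the resulting sum of propagators for energy measurement, direct iteration and quantum filter diagonalization [2]. Seki and Yunoki developed a related method in parallel [3].

Later work has concentrated on the sum of the absolute values of the coefficients, which we call the weight. Its square sets the number of shots. Kanasugi *et al.* [4] optimized the finite-difference step and came within a logarithmic factor of a sampling lower bound. The smallest possible weight is reached by Boas's differentiation formula [5], which also underlies optimal shift rules [6], but its truncations converge only algebraically. Brearley, Howarth and Adcock [7] obtained exponential convergence at bounded weight from Fourier extensions. Their explicit construction uses an arcsine expansion of the kind found in Ref. [8]. These works do not determine the best convergence rate at a given weight.

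In this paper we find that rate, both per unit of evolution time and per propagator, and give a formula that attains it. We then show that the same formula is asymptotically optimal among all energy measurements based on Hadamard tests.

Several of the tools are established. Spheroidal functions have been used for numerical differentiation [9,10], and Osipov and Rokhlin analyzed quadratures by expanding over their zeros [11]. Elliptic integrals are known to govern the decay of prolate eigenvalues [12], and convex duality has been applied to shift rules [13]. Our bound on the number of propagators uses comb functions [14] and polarization [15]. To our knowledge, the resulting formula and its optimality are new.

## II. Methodology

We shift and rescale the Hamiltonian so that its spectrum lies in $[-1,1]$. A *stencil* is a sum $\sum_{j=1}^S c_je^{-i\hat Ht_j}$ with real nodes $t_j$ and complex coefficients $c_j$. Its size is $S$, its time is $\max_j|t_j|$, and its weight is $W=\sum_j|c_j|$. Its error is
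$$\max_{|x|\le1}\Big|x-\sum_jc_je^{-ixt_j}\Big|,$$
which is the worst operator-norm error over $\|\hat H\|\le1$. For target error $\varepsilon$ we write $L=\ln(1/\varepsilon)$.

For $\lambda>1$, let $\mathbf E$ be the complete elliptic integral of the second kind with modulus $1/\lambda$. Let $\mathbf K'$ and $\mathbf E'$ be the complete integrals of the first and second kinds with modulus $\sqrt{1-\lambda^{-2}}$. The two optimal rates will be
$$\Phi(\lambda)=\int_1^\lambda\sqrt{\frac{\lambda^2-u^2}{u^2-1}}\,du=\lambda(\mathbf K'-\mathbf E'),\qquad \rho(\lambda)=\frac{\pi(\mathbf K'-\mathbf E')}{2\mathbf E}.\tag{1}$$
Both are smooth, and $\Phi(\lambda)/\lambda$ increases from $0$ to $\infty$.

For a complex measure $\nu$ on $[-1,1]$, write $\hat\nu(t)=\int e^{-ixt}d\nu(x)$, and let $\|\nu\|$ be its total variation. Our nodes come from the spheroidal equation
$$G''+qG=0,\qquad q(t)=\frac{b^2-t^2}{T^2-t^2},\qquad b=\lambda T.\tag{2}$$
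The following properties are proved in Appendix A.

**Lemma 1.** For every $\lambda>1$ and integer $n\ge2$ there are $T>0$ and a real entire solution $G$ of Eq. (2) with parity $(-1)^n$, normalized by $G(0)=1$ for even $n$ and $G'(0)=\lambda$ for odd $n$, such that:

- **(a)** $G$ has exactly $n$ zeros in $[-T,T]$, including $\pm T$. Moreover $b^2\ge n(n-1)$ and $|2\mathbf Eb-\pi n|\le10+\ln b$.
- **(b)** $|G|\le1$ on $[-T,T]$. All zeros of $G$ are real, and $|G'|\ge\lambda$ at each of them.
- **(c)** The zeros with $|t|>T$ satisfy $\sum t^{-2}|G'(t)|^{-1}\le3b\,e^{-T\Phi(\lambda)}$.
- **(d)** $G=\hat\nu$ with $\|\nu\|\le7\lambda b^5e^{T\Phi(\lambda)}$. For some $c>0$, $|G(z)|\ge ce^{|\operatorname{Im}z|}$ on a sequence of circles about $0$ with radii tending to infinity.

Since $1\le\mathbf E\le\pi/2$, part (a) shows that every interval $[\beta,\beta+C\ln\beta]$ with $\beta\ge2$ contains values of $b$ for both parities of $n$. Here $C$ is an absolute constant. We use this fact whenever we choose $n$.

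Take $n$ even, and let $f$ be entire with $f(z)=O(e^{|\operatorname{Im}z|})$. The integrals of $f(z)/[z^2G(z)]$ over the circles in (d) tend to zero. The residue theorem therefore gives
$$f'(0)=-\sum_{G(t)=0}\frac{f(t)}{t^2G'(t)}.\tag{3}$$
The choice $f=G'$ yields $\sum t^{-2}=-G''(0)=\lambda^2$. We now take $f(t)=e^{-ixt}$ and keep only the $n$ zeros in $[-T,T]$:
$$\boxed{\ \hat H\approx\hat H_{\rm sph}=-i\sum_{\substack{G(t)=0\\|t|\le T}}\frac{e^{-i\hat Ht}}{t^2G'(t)}\ }\tag{4}$$
We call this the *spheroidal stencil*. It is Hermitian because $G'$ is odd. By (b) its weight is at most $\lambda^{-1}\sum t^{-2}$, and (c) bounds the omitted terms. Hence
$$W\le\lambda,\qquad\|\hat H-\hat H_{\rm sph}\|\le3\lambda T\,e^{-T\Phi(\lambda)}.\tag{5}$$

For lower bounds we use a *witness*, meaning a function $F=\hat\nu$ with $|F|\le1$ at all allowed nodes. For a stencil with error at most $\varepsilon$, integration against $\nu$ gives $|iF'(0)-\sum_jc_jF(t_j)|\le\varepsilon\|\nu\|$. Therefore
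$$|F'(0)|\le W+\varepsilon\|\nu\|.\tag{6}$$
The odd solutions in Lemma 1 are witnesses for the whole interval $[-T,T]$.

## III. Results

### A. Evolution time and number of propagators

**Theorem 1.** Fix $\lambda>1$. Among all stencils with weight at most $\lambda$ and error at most $\varepsilon$, the least time and the least size satisfy, as $\varepsilon\to0$,
$$T_*=\frac{L}{\Phi(\lambda)}+O(\ln L),\qquad S_*=\frac{L}{\rho(\lambda)}+O(\ln L).\tag{7}$$
A single spheroidal stencil attains both expressions.

Thus extra propagators cannot shorten the evolution at leading order, and longer evolution cannot save propagators. The second statement needs a witness for an arbitrary set of nodes, which we construct in Appendix B.

**Lemma 2.** Fix $\lambda>1$. For all sufficiently large $S$ and every set $Z$ of at most $S$ real points, there is a real function $F=\hat\nu$ with
$$|F|\le1\text{ on }Z,\qquad F'(0)\ge\lambda+\frac1{2S},\qquad\|\nu\|\le C_\lambda S^3e^{\rho(\lambda)S}.$$

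*Proof of Theorem 1.* Choose an even $n$ for which $T$ exceeds $(L+2\ln L)/\Phi(\lambda)$ by at most $O(\ln L)$. By Eq. (5), the error is at most $\varepsilon$ for large $L$. By Lemma 1(a), the size is
$$n=2\mathbf E\lambda T/\pi+O(\ln L)=L/\rho(\lambda)+O(\ln L).$$

Next consider any admissible stencil with time $T$. We may assume $T\le2L/\Phi(\lambda)$. Put $\lambda'=\lambda+1/L$, and choose an odd solution with parameter $\lambda'$ and time $T'\in[T,T+O(\ln L)]$. Equation (6) and Lemma 1(d) give
$$1/L\le7\varepsilon\lambda'(\lambda'T')^5e^{T'\Phi(\lambda')}.$$
Since $T'\Phi(\lambda')=T\Phi(\lambda)+O(\ln L)$, we obtain $T\ge L/\Phi(\lambda)-O(\ln L)$.

Finally, for a stencil of size at most $S$, with $S$ large, Lemma 2 and Eq. (6) give $\varepsilon\ge(2C_\lambda S^4)^{-1}e^{-\rho(\lambda)S}$. This is the lower bound on $S_*$. ∎

### B. Energy measurement

A Hadamard test with time $t$ and phase $\varphi$ uses a fresh copy of $|\psi\rangle$. It returns $\pm1$ with mean $\operatorname{Re}\big(e^{i\varphi}\langle\psi|e^{-i\hat Ht}|\psi\rangle\big)$. A protocol performs $N$ tests with $|t|\le T$. It may choose $t$ and $\varphi$ randomly and adaptively, and may process the outcomes in any way.

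Let $N_*(T,\varepsilon)$ be the least $N$ for which some protocol estimates $\langle\psi|\hat H|\psi\rangle$ with root-mean-square error at most $\varepsilon$, for all states and all $\|\hat H\|\le1$ in any dimension. Let $W_*(T,\varepsilon)$ be the infimum of the weights of stencils with time at most $T$ and error at most $\varepsilon$.

**Theorem 2.** Define $\lambda>1$ by $T\Phi(\lambda)=L$. As $\varepsilon\to0$, uniformly in $T\ge1$,
$$W_*=(1+o(1))\,\lambda,\qquad N_*=(1+o(1))\,\frac{\lambda^2}{\varepsilon^2}.\tag{8}$$

*Proof.* Fix $\eta\in(0,1)$. Since $\Phi(\lambda)\le L$, we have $\lambda=O(L)$. The estimate $\Phi(\mu)/\mu\le\ln\mu+O(1)$ then shows that the values of $b$ chosen below are at least of order $L/\ln L$. They can therefore be prescribed to relative accuracy $o(1)$.

*Upper bounds.* Put $\lambda_+=(1+\eta)\lambda$, and choose an even solution with $T_+\Phi(\lambda_+)=(1+\eta/2+o(1))L$. Because $\Phi(\lambda_+)\ge(1+\eta)\Phi(\lambda)$, we have $T_+\le T$. Because $\lambda_+\ge1+\eta$, we have $\lambda_+T_+=O_\eta(L)$. Equation (5) gives weight $W\le\lambda_+$ and error $o(\varepsilon)$.

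To measure the energy, draw node $j$ with probability $|c_j|/W$, run the test with $\varphi=\arg c_j$, and multiply the outcome by $W$. The average of $N$ shots has variance at most $\lambda_+^2/N$ and bias $o(\varepsilon)$. Thus $N_*\le(1+o(1))\lambda_+^2/\varepsilon^2$.

*A statistical analogue of Eq. (6).* We claim that every successful protocol and every real odd witness with $F'(0)>0$ satisfy
$$F'(0)\le\varepsilon\sqrt N+\pi\varepsilon\|\nu\|.\tag{9}$$
Put $m=\|\nu\|$ and $r=\pi\varepsilon m/F'(0)$. We may assume $r<1$. Write $F(t)=\int\sin(xt)\,d\sigma(x)$, where $\sigma$ is a real odd measure of total variation $m$.

For $|\theta|\le1/m$, the measure $p_\theta=|\sigma|/m+\theta\sigma$ is a probability measure. It is the energy distribution of a state when $\hat H$ is multiplication by $x$ on $L^2(|\sigma|)$. Discretizing $\sigma$ gives finite-dimensional examples with arbitrarily small loss. The mean energy is $\theta F'(0)$, and the overlap is $R(t)-i\theta F(t)$, where $R$ is real and independent of $\theta$. Taking $\theta=1/m$ shows that $R^2+F^2/m^2\le1$.

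A test has mean $y=R\cos\varphi+\theta F\sin\varphi$. For $|\theta|\le a=\sqrt r/m$, the Cauchy–Schwarz inequality gives $y^2\le\cos^2\varphi+r\sin^2\varphi$. The Fisher information of the test is therefore
$$\frac{F^2\sin^2\varphi}{1-y^2}\le\frac1{1-r},$$
and it is zero when $\sin\varphi=0$. By the chain rule, the whole adaptive protocol has information at most $N/(1-r)$.

The van Trees inequality [16] bounds the average squared error below by the reciprocal of the sum of the average Fisher information and the prior information. The prior $a^{-1}\cos^2(\pi\theta/2a)$ on $[-a,a]$ has information $\pi^2/a^2=rF'(0)^2/\varepsilon^2$. Hence
$$\frac{F'(0)^2}{\varepsilon^2}\le\frac N{1-r}+\frac{rF'(0)^2}{\varepsilon^2},$$
which rearranges to Eq. (9).

*Lower bounds.* If $\lambda\le(1+\eta)^2$, use the witness $\sin t$, for which $\|\nu\|=1$. Otherwise use an odd solution with parameter $\lambda_-=\lambda/(1+\eta)$ and time $T_-\in[T,(1+o(1))T]$. Then $T_-\Phi(\lambda_-)\le(1+o(1))L/(1+\eta)$ and $\lambda_-T_-=O_\eta(L)$. In both cases
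$$F'(0)\ge\lambda/(1+\eta)^2,\qquad\varepsilon\|\nu\|=o(F'(0)).$$
Equations (6) and (9) now bound $W$ and $\varepsilon\sqrt N$ below by $(1-o(1))\lambda/(1+\eta)^2$. Letting $\eta\to0$ completes the proof. ∎

The size bound also survives nonlinear post-processing. Fix $\lambda>1$, and suppose that a successful protocol uses at most $\lambda^2/\varepsilon^2$ shots at times from a predetermined set $\{\pm t_1,\dots,\pm t_p\}$. Applying Eq. (9) to the odd part of the witness in Lemma 2 gives $2p\ge L/\rho(\lambda)-O(\ln L)$.

### C. Powers of the Hamiltonian

Variance estimation and direct iteration require $\hat H^k$. Raising Eq. (4) to the $k$th power would multiply the time by $k$. This factor can be avoided.

**Theorem 3.** Fix $k\ge1$ and $\lambda>1$. The least time of a stencil that approximates $x^k$ on $[-1,1]$ to error $\varepsilon$, with weight at most $\lambda^k$, is $(1+o(1))L/\Phi(\lambda)$.

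*Proof.* Take $1<\mu<\lambda$ and a solution $G$ with parameter $\mu$ and parity opposite to that of $k$. Let $P$ be its Taylor polynomial of degree $k-1$ at $0$. The function $Q=(G-P)/z^{k+1}$ is entire. The residues of $fP/(z^{k+1}G)$ give
$$f^{(k)}(0)=k!\sum_{G(t)=0}\frac{Q(t)}{G'(t)}f(t).\tag{10}$$

As $n\to\infty$, Eq. (2) shows that $G$ converges locally uniformly in $\mathbb C$ to $G_\infty=\cos\mu z$ or $\sin\mu z$. By the Hadamard product and Eq. (2), the sum of $t^{-2}$ over the nonzero zeros equals $\mu^2$ in the even case and $\mu^2/3$ in the odd case. The same values hold for $G_\infty$, so the tails of these sums are uniformly small. At these zeros $|Q(t)|\le Ct^{-2}$, uniformly in $n$. Consequently $\sum|Q(t)|$ converges to the corresponding sum for $G_\infty$.

For sine and cosine, the normalized Taylor remainder $Q$ has constant sign on the real line. Equation (10) for $G_\infty$, with $f=G_\infty'$, therefore evaluates the limiting sum as $\mu^{k+1}/k!$. Now set $f=e^{-ixt}$ and truncate Eq. (10) to $[-T,T]$. By Lemma 1(b,c), the weight is at most $\mu^k+o(1)$ and the error is $O(Te^{-T\Phi(\mu)})$. Letting $\mu\uparrow\lambda$ proves the upper bound.

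For the lower bound, take $\mu>\lambda$ and a solution with the parity of $k$ and time $(1-\eta+o(1))L/\Phi(\mu)$. Then $|G^{(k)}(0)|\to\mu^k$ and $\varepsilon\|\nu\|\to0$. As in Eq. (6), every stencil within that time has $W\ge|G^{(k)}(0)|-\varepsilon\|\nu\|$, which exceeds $\lambda^k$ for small $\varepsilon$. Let $\eta\to0$ and $\mu\downarrow\lambda$. ∎

### D. Quantum filter diagonalization

Filter diagonalization requires the matrix elements $\langle\psi|\hat He^{-i\hat H\tau}|\psi\rangle$. Equation (4) expresses them through overlaps at times $\tau+t_j$. Their real and imaginary parts can each be sampled with variance at most $\lambda^2$ per shot, using additional evolution time $L/\Phi(\lambda)+O(\ln L)$.

Since $\hat H_{\rm sph}$ is Hermitian, the min–max principle shows that substituting it for $\hat H$ moves every exact Ritz value by at most $\varepsilon$. This holds regardless of the conditioning of the overlap matrix. Statistical errors still require the usual regularization.

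## IV. Discussion

*Finite-difference comparison.* The central stencil of Refs. [1,4] has weight of order $(\ln S)/\delta t$, and aliasing keeps the step $\delta t$ bounded. Its weight therefore diverges as $\varepsilon\to0$, which produces the squared logarithm of the stencil order in the shot bound of Ref. [4]. Equation (4) replaces this growing factor with a constant that can be chosen arbitrarily close to one. Equally spaced nodes retain the practical advantage that overlaps can be shared with a Krylov time grid.

*Fourier-extension comparison.* In our units, the explicit exponentially convergent construction of Ref. [7] expands $x=(2\lambda/\pi)\arcsin[\sin(\pi x/2\lambda)]$ in powers of the sine. With $S$ propagators it has weight at most $\lambda$, time $(S-1)\pi/2\lambda$, and error $\sin^S(\pi/2\lambda)$ up to a power of $S$. Tabulated elliptic integrals give the following leading coefficients.

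| Weight $\lambda$ | $T/L$, arcsine | $T/L$, optimal | $S/L$, arcsine | $S/L$, optimal |
|---|---|---|---|---|
| $\sqrt2$ | 10.1 | 1.40 | 9.11 | 1.71 |
| $2$ | 2.27 | 0.53 | 2.89 | 0.99 |

At fixed weight the gain is a constant factor, and by Theorem 1 no stencil can improve it. The factor diverges as $\lambda\to1$. In that limit the arcsine rates are of order $(\lambda-1)^2$, whereas $\Phi\sim\frac\pi2(\lambda-1)$ and $\rho\sim\frac{\pi^2}4(\lambda-1)$.

*Scaling.* Theorem 2 shows that $(1+o(1))\varepsilon^{-2}$ shots suffice exactly when $T/L\to\infty$. For large $\lambda$ we have $\Phi\sim\lambda\ln\lambda$. A device with fixed evolution time $T$ therefore needs
$$N_*\sim\left(\frac{\ln(1/\varepsilon)}{\varepsilon\,T\ln\ln(1/\varepsilon)}\right)^2$$
shots.

*Scope.* The lower bounds concern the worst case over a known spectral interval, and further knowledge of the spectrum or the state can reduce the cost. The shot bound applies to Hadamard tests, and does not cover general coherent circuits such as phase estimation. We have assumed exact propagators. If each has operator-norm error at most $\delta$, the error of Eq. (4) grows by at most $\lambda\delta$.

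## V. Conclusions

We determined the least evolution time and the least number of propagators needed to approximate a Hamiltonian at a prescribed weight. A stencil on spheroidal zeros attains both limits, and it also attains the leading-order minimum number of Hadamard tests for energy measurement. The corresponding trade-off in the presence of decoherence remains open.

## Appendix A: Approximation errors of the spheroidal stencil

Here we prove Lemma 1.

*Existence.* We use the following standard facts about spheroidal functions [10,17]. For $T\ge0$ and $n\ge2$, the equation
$$(1-x^2)\phi''+(\chi-T^2x^2)\phi=0,\qquad\phi(\pm1)=0,$$
has a real entire eigenfunction of parity $(-1)^n$ with $n$ simple zeros in $[-1,1]$. It is $\sqrt{1-x^2}$ times the angular prolate function of order $1$ and degree $n-1$. Its eigenvalue is continuous in $T$ and satisfies $n(n-1)\le\chi\le n(n-1)+T^2$.

By the intermediate value theorem, some $T$ has $\chi=\lambda^2T^2=b^2$. We take $G(t)=\phi(t/T)$ with the stated normalization. Below, $I=T\Phi(\lambda)=\int_T^b\sqrt{|q|}\,dt$ and $s_0=T/b^2\le T/2$.

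*Part (b).* For $t>0$, $t\ne T$, we have $q'>0$. The function $\mathcal E=G'^2+qG^2$ is continuous at $T$ and satisfies
$$\mathcal E(0)=\lambda^2,\qquad\mathcal E'=q'G^2\ge0,\qquad(\mathcal E/q)'=-q'G'^2/q^2\le0.\tag{A1}$$
Hence $|G'|\ge\lambda$ at every real zero. On $[0,T]$ we also obtain $|G|\le1$ and $|G'|\le|G'(T)|$.

Suppose $G(z)=0$ for a nonreal $z$. Put $\zeta=z^2$ and $\gamma(s)=G(sz)$. Since $\gamma(1)=0$ and one of $\gamma(0),\gamma'(0)$ vanishes, integration by parts gives
$$\int_0^1|\gamma'|^2ds=\int_0^1\left[\zeta+\frac{(b^2-T^2)\zeta}{T^2-s^2\zeta}\right]|\gamma|^2ds.$$
If $\zeta$ is nonreal, the imaginary part of the bracket has the strict sign of $\operatorname{Im}\zeta$. If $\zeta<0$, the bracket is negative. Both cases are impossible.

*Part (a).* For $0<s\le T$ we have $q(T-s)\le b^2/(Ts)$ and $|G(T-s)|\le s|G'(T)|$. Thus $|G''|\le|G'(T)|/s_0$ on $[0,T]$, and $|G(T-s)|\ge s|G'(T)|/2$ for $s\le s_0$. There is therefore no zero in $[T-s_0,T)$, and
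$$|G'(T)|\le2/s_0=2\lambda b.\tag{A2}$$

Define the Prüfer angle by $\tan\vartheta=\sqrt q\,G/G'$. It obeys $\vartheta'=\sqrt q+(q'/4q)\sin2\vartheta$. Counting zeros, for either parity, places $\vartheta(T-s_0)-\vartheta(0)$ between $(n-3)\pi/2$ and $(n-1)\pi/2$. We also have
$$\int_0^{T-s_0}\frac{q'}{4q}\,dt\le\frac{\ln b}2,\qquad\int_{T-s_0}^T\sqrt q\,dt\le2,\qquad\int_0^T\sqrt q\,dt=\mathbf Eb.$$
Together these give (a).

*Growth between $T$ and $b$.* Changing the overall sign if necessary, assume $G'(T)>0$. On $(T,b]$ we have $q\le0$, so $G$ is positive, increasing and convex. In particular $G(b)\le bG'(b)$. Since $\mathcal E>0$, we also have $G'\ge\sqrt{|q|}\,G$.

The bound $|q(T+s)|\le b^2/(2Ts)$ shows that the part of $I$ within distance $s_0$ of $T$ is at most $\sqrt2$. If $T+s_0\le b$, then $G(T+s_0)\ge\lambda s_0=1/b$, so $G(b)\ge e^{I-\sqrt2}/b$. Otherwise $I\le\sqrt2$ and $G'(b)\ge\lambda$. Either case gives the first inequality in
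$$b^{-2}e^{I-\sqrt2}\le G'(b)\le2\lambda b\,e^I.\tag{A3}$$
For the second, put $w=G'+\sqrt{|q|}\,G$. Since $|q|$ decreases on $(T,b)$, we have $w'\le\sqrt{|q|}\,w$. Now use $w(T^+)=G'(T)$, $w(b)=G'(b)$ and Eq. (A2).

*Part (c).* Beyond $b$ we have $0<q<1$, and $G(b)G'(b)>0$. By Sturm comparison, the successive zeros there satisfy $t_j\ge b+\pi(j+\frac12)$ for $j=0,1,\dots$. Convexity of $t^{-2}$ gives $\sum_jt_j^{-2}\le1/(\pi b)$. By Eq. (A1), $|G'(t_j)|\ge G'(b)$. Including the negative zeros and using Eq. (A3), the sum in (c) is at most $(2e^{\sqrt2}/\pi)\,be^{-I}<3be^{-I}$.

*Part (d).* Let $g(t)=\int_{-1}^1\phi(x)e^{-ixt}dx$, and define
$$d\nu_0=(T^2\phi+\phi'')\,dx-\phi'(1)\delta_1+\phi'(-1)\delta_{-1}.$$
Integration by parts gives $\hat\nu_0=(T^2-t^2)g$. The equation for $\phi$ gives
$$\hat\nu_0''+\hat\nu_0=\int(1-x^2)e^{-ixt}d\nu_0=(T^2-b^2)g.$$
Thus $\hat\nu_0$ is a nonzero entire solution of Eq. (2) that vanishes at $T$. Its Wronskian with $G$ is zero, so $G=\hat\nu$ for a multiple $\nu$ of $\nu_0$.

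Let $A>0$ be the total variation of the two atoms of $\nu$. The density of $\nu_0$ has modulus $(b^2-T^2)|\phi|/(1-x^2)\le b^2|\phi'(1)|$, so $\|\nu\|\le(1+b^2)A$. By the Riemann–Lebesgue lemma, $G(z)$ equals $\pm A\cos z$ or $\pm A\sin z$ up to $o(e^{|\operatorname{Im}z|})$ as $|z|\to\infty$, with the corresponding statement for $G'$. This gives the bound on circles and shows that $A^2=\lim_{t\to\infty}\mathcal E/q$.

On $[b,b+1]$ we have $(G^2+G'^2)'\le G^2+G'^2$, and $q(b+1)\ge1/(b+1)$. Since $\mathcal E/q$ decreases beyond $b$,
$$A^2\le e\,(b+1)(1+b^2)\,G'(b)^2.$$
Equation (A3) and $b\ge\sqrt2$ now give $\|\nu\|\le7\lambda b^5e^I$. ∎

## Appendix B: Lower bound for arbitrary nodes

Here we prove Lemma 2. We construct an extremal trigonometric polynomial and represent it by a half-plane with vertical slits. Each node can shorten at most one slit per period. A rearrangement then reduces the problem to the case in which the shortened slits are adjacent.

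Set
$$\mu=\lambda+1/S,\qquad\ell=(S+1)\rho(\mu),\qquad h=\ell+2\ln S,\qquad\beta=S^{-2},$$
and fix an integer $M\ge hS^2$. Implied constants depend only on $\lambda$.

*1. An extremal polynomial.* Consider real trigonometric polynomials $f$ with frequencies $j/M$, $|j|\le M$. Maximize $f'(0)$ subject to
$$f(0)=0,\qquad|f|\le\cosh h\text{ on }\mathbb R,\qquad|f|\le1\text{ on }(1-\beta)Z+2\pi M\mathbb Z.$$
The maximum exists by compactness and is positive. Call a point *active* if one of the inequalities is an equality there. Let $r$ be the number of sign changes of $f$ along the finite set of active points in $(0,2\pi M)$.

Suppose $r\le2M-2$. Choose points $z_1,\dots,z_r$ that separate the sign changes, and choose $p\in\{2,3\}$ with $p+r$ even. The polynomial
$$g(t)=\pm\sin^p\frac t{2M}\prod_{i=1}^r\sin\frac{t-z_i}{2M}$$
has allowed frequencies and satisfies $g(0)=g'(0)=0$. With the appropriate overall sign, it is opposite in sign to $f$ at every active point. Adding a small positive multiple of $g$ makes all inequalities strict without changing $f'(0)$. Rescaling then increases $f'(0)$, a contradiction.

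Hence $r\ge2M-1$. It follows that $f$ has its full set of $2M$ simple real zeros per period, with an active point between any two consecutive zeros. Every critical value has modulus in $[1,\cosh h]$, and at most $S$ of them per period have modulus below $\cosh h$. Counting roots shows that all solutions of $f^2=1$ are real.

*2. The comb.* By the Marchenko–Ostrovskii theorem [14, Sec. 2], such a function has the form $f=\cos\Theta$. Here $\Theta$ maps the upper half-plane $\mathbb H$ conformally onto $\mathbb H$ with the slits $\{k\pi+iv:0<v\le h_k\}$, $k\in\mathbb Z$, removed. The numbers $\cosh h_k$ are the moduli of the successive critical values. We normalize $u_0=\Theta(0)$ to be $\pm\pi/2$.

Write $w=u+iv$ and $Y(w)=\operatorname{Im}\Theta^{-1}(w)$, extended by zero to the slits and the real axis. This function is continuous and subharmonic, and
$$\partial_vY(u_0)=1/f'(0).\tag{B1}$$
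The highest frequency of $f$ is exactly one, so $\ln(1+|f(z)|)-\operatorname{Im}z$ is bounded on $\mathbb H$. The same is true of cosine, and hence $Y-v$ is bounded. The maximum principle gives $Y\le v$. All uses of that principle below also concern functions bounded above, so no condition at infinity is needed.

For a finite set $J\subset\mathbb Z$, let $D_J$ be $\mathbb H$ with slits of height $h$ at all $k\pi$, $k\notin J$. Let $Y_J$ equal $v$ minus the bounded harmonic function in $D_J$ with boundary values $v$, and extend it by zero to $\partial D_J$. Then $Y_J$ is subharmonic on $\mathbb H$, and $\max(0,v-h)\le Y_J\le v$.

Choose $J$ with $S$ elements, containing every $k$ with $|k|<M$ and $h_k<h$. Let $\omega$ be the harmonic measure in $\mathbb H$ of the real set $\{|u|\ge\pi M\}$. On slits of $D_J$ with $|k|<M$ we have $Y=0$. On its other slits, $Y\le h$ and $\omega\ge\frac12$. The maximum principle gives $Y\le Y_J+2h\omega$. Since $\partial_v\omega(u_0)\le1/M$, Eq. (B1) yields
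$$\frac1{f'(0)}\le\kappa(J)+O(S^{-2}),\qquad\kappa(J)=\limsup_{v\downarrow0}\,\sup_u\frac{Y_J(u+iv)}v.\tag{B2}$$

*3. Moving the missing slits together.* Let $*$ denote reflection in a line $u=m\pi/2$ with $m\in\mathbb Z$, so that $k^*=m-k$. Form $J'$ by replacing $k\in J$ with $k^*$ whenever $k>m/2$ and $k^*\notin J$. For $w$ on or to the left of the line, put
$$\begin{aligned}U(w)&=\max\{Y_J(w),Y_J(w^*)\}-Y_{J'}(w),\\V(w)&=Y_J(w)+Y_J(w^*)-Y_{J'}(w)-Y_{J'}(w^*).\end{aligned}$$
Extend $X=\max\{U,V,0\}$ evenly across the line. It satisfies the local submean inequality at every point, as the following cases show.

- If $w$ and $w^*$ both lie on slits of $D_J$, then $X(w)=0$.
- If $w\ne w^*$ and neither lies on a slit, then $U$ and $V$ are subharmonic near $w$.
- If exactly one lies on a slit, then $w\in D_{J'}$ and $U(w)=V(w)$. The locally subharmonic function $\max\{U,0\}$ touches $X$ from below at $w$.
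- If $w=w^*$ is not on a slit, then $V$ is harmonic near $w$ and $V(w)=2U(w)$. The function $\max\{V,0\}$ touches $X$ from below at $w$.

Thus $X$ is bounded and subharmonic, and it vanishes on the real axis. Hence $X=0$, and $\kappa(J)\le\kappa(J')$.

If $J$ is not a block of consecutive integers, use the reflection that exchanges $\max J$ with the first gap above $\min J$. This preserves $\min J$ and strictly lowers the sum of the elements. After finitely many steps $J$ becomes a block. It therefore suffices to bound $\kappa$ for a block of $S$ integers.

*4. A single opening.* Such a block leaves an opening of width $(S+1)\pi$, which we center at $u=0$. Let
$$\Omega=\{v>\ell\}\cup\{|u|<(S+1)\pi/2,\ v>0\}.$$
In each remaining channel of width $\pi$, the harmonic measure of the top is at most $(2/\pi)\arctan[1/\sinh(h-v)]$, by comparison with a half-strip. At height $\ell$ in these channels we therefore have $Y_J\le\delta\ell$, where
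$$\delta=\frac h{\ell\sinh(h-\ell)}=O(S^{-2}).$$
The maximum principle then gives $Y_J\le\delta v$ everywhere in $\mathbb H\setminus\Omega$.

Take $q$ from Eq. (2) with parameter $\mu$, and choose $T$ so that $\int_{-T}^T\sqrt q\,dt=(S+1)\pi$. By Eq. (1), $\int_T^b\sqrt{|q|}\,dt=(S+1)\rho(\mu)=\ell$. The Schwarz–Christoffel integral $\Theta_0(z)=\int_0^z\sqrt q\,dt$ therefore maps $\mathbb H$ onto $\Omega$, and $\Theta_0(z)-z$ is bounded.

Put $Y_\Omega=\operatorname{Im}\Theta_0^{-1}$. The maximum principle gives $Y_J\le Y_\Omega+\delta v$ in $\Omega$. The gradient of $Y_\Omega$ has modulus $|q(\Theta_0^{-1}(w))|^{-1/2}$. This is continuous up to the closed bottom of the opening, where it is at most $1/\mu$. Hence $\kappa(J)\le1/\mu+\delta$, and Eq. (B2) gives
$$f'(0)\ge\mu-O(S^{-2}).$$

*5. The witness.* Set
$$F(t)=f\big((1-\beta)t\big)\,\frac{\sin\beta t}{\beta t}.$$
Then $|F|\le1$ on $Z$, and $F'(0)=(1-\beta)f'(0)\ge\lambda+1/(2S)$ for large $S$. The function $F$ is square integrable and has frequencies in $[-1,1]$, so $F=\hat\nu$. The Cauchy–Schwarz inequality and Plancherel's theorem give
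$$\|\nu\|\le\frac{\|F\|_2}{\sqrt\pi}\le\frac{\cosh h}{\sqrt\beta}\le S^3e^\ell.$$
Since $\ell=\rho(\lambda)S+O(1)$, the lemma follows. ∎

## References

[1] T. A. Bespalova and O. Kyriienko, *Hamiltonian operator approximation for energy measurement and ground state preparation*, arXiv:2009.03351.

[2] R. M. Parrish and P. L. McMahon, arXiv:1909.08925.

[3] K. Seki and S. Yunoki, PRX Quantum **2**, 010333 (2021).

[4] S. Kanasugi, Y. O. Nakagawa, N. Matsumoto, Y. Hidaka, K. Maruyama and H. Oshima, *Mirror subspace diagonalization: A real-time quantum Krylov algorithm with near-optimal sampling cost*, arXiv:2511.20998.

[5] R. P. Boas, J. London Math. Soc. **12**, 164 (1937).

[6] D. O. Theis, Quantum **7**, 1052 (2023).

[7] P. Brearley, T. L. Howarth and B. Adcock, *Fourier extensions for matrix-function block encodings with error-independent subnormalization bounds*, arXiv:2601.18024.

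[8] J. van Apeldoorn, A. Gilyén, S. Gribling and R. de Wolf, Quantum **4**, 230 (2020).

[9] W. Y. Kong and V. Rokhlin, Appl. Comput. Harmon. Anal. **33**, 226 (2012).

[10] J. Zhang, L.-L. Wang, H. Li and Z. Zhang, J. Sci. Comput. **70**, 451 (2017).

[11] A. Osipov and V. Rokhlin, arXiv:1208.4816.

[12] A. Bonami and A. Karoui, Appl. Comput. Harmon. Anal. **42**, 1 (2017).

[13] D. O. Theis, arXiv:2112.14669.

[14] A. Eremenko and P. Yuditskii, *Comb functions*, arXiv:1109.1464.

[15] F. Brock and A. Yu. Solynin, Trans. Amer. Math. Soc. **352**, 1759 (2000).

[16] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).

[17] *NIST Digital Library of Mathematical Functions*, Chapter 30.
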